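# An elementary proof of the Fan–Lv concentration property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lv (2013) proved that a random matrix with independent, spherically symmetric, uniformly log-concave rows has the concentration property used in sure independence screening. We give a one-page proof by comparing one radial density with a Gamma density and taking a union bound over one net. It uses no logarithmic Sobolev inequality, no concentration of measure theorem and no result on Gaussian matrices. It covers every aspect ratio greater than one and every sample size, and it replaces both of Lv's quantitative conditions by plain log-concavity.

## 1. The theorem and its history

Let $Z$ be an $n\times p$ random matrix. In statistical applications, $Z=X\Sigma^{-1/2}$ is a whitened design matrix. Following Fan and Lv [4], we say that the *concentration property* holds if there are constants $c,c_1>1$ and $C_1>0$, independent of the dimensions, such that

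$$
\mathbb P\left\{\lambda_{\max}(q^{-1}AA^T)>c_1\ \text{ or }\ \lambda_{\min}(q^{-1}AA^T)<c_1^{-1}\right\}\le e^{-C_1n} \tag{1}
$$

for each fixed $n\times q$ submatrix $A$ of $Z$ with $cn<q\le p$.

Fan and Lv proved (1) for Gaussian matrices and conjectured it for a wide class of spherically symmetric rows. The main theorem of [9] confirms this conjecture.

**Lv's theorem** ([9, Theorem 1]). *Suppose the rows of $Z$ are i.i.d., with covariance $I_p$ and a spherically symmetric density $e^{-U}$. Suppose also that, for constants $c_2,c_3>0$,*

1. *$\nabla^2U\succeq c_2I_p$ everywhere;*
2. *$\mathbb E|Z_{11}|\ge c_3$.*

*Then the concentration property holds.*

The proof in [9] allows any $c>1$, and so will ours.

### Previous proofs

Lv derives a logarithmic Sobolev inequality from the Bakry–Émery criterion and passes it to marginals. Herbst's argument then gives concentration of the row lengths. Next he writes $A$ as a diagonal matrix times a Gaussian matrix and applies the Gaussian case from [4], which relies on random matrix theory. The last input can be replaced by the bound in Davidson and Szarek [3, Theorem II.13], whose proof uses the Slepian–Gordon inequalities and Gaussian concentration.

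General theorems give other routes to parts of the result.

* Wang and Leng [12] point to Vershynin's sub-Gaussian estimates. The relevant one, [11, Theorem 5.58], is proved by decoupling and a net. It requires rows of length exactly $\sqrt q$, so the lengths need separate treatment. Its lower bound is useful only when $q/n$ exceeds a sufficiently large constant.
* Fernandez, Livshyts and Mui [5, Theorem 1.1] prove the $\lambda_{\min}$ half of (1) for every $c>1$ and all isotropic log-concave matrices. They use the Klartag–Lehec slicing theorem, Paouris's inequality and random rounding.
* Adamczak, Litvak, Pajor and Tomczak-Jaegermann [1] bound $\lambda_{\max}$ for i.i.d. isotropic log-concave rows by chaining. Their failure probability is exponential in $\sqrt q$, which does not give (1) when $q$ is proportional to $n$.

### What we prove

Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Call a random vector $Y\in\mathbb R^d$ *admissible* if it has a spherically symmetric log-concave density and $\mathbb E|Y|^2=d$. By symmetry, such a vector has mean zero and covariance $I_d$. The rows in Lv's theorem are admissible.

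**Theorem.** *Let $Z$ be an $n\times p$ matrix with independent admissible rows. Let $A$ consist of any fixed $q$ of its columns, and put $B=q^{-1/2}A^T$. For every $t\ge1$,*

$$
\tfrac12e^{-t}\le |Bu|\le 32t\qquad\text{for all unit vectors }u\in\mathbb R^n, \tag{2}
$$

*except on an event of probability at most*

$$
\delta=(192\,te^t)^n\,(6e^{-t})^q.
$$

**Deduction of Lv's theorem.** Fix any $c>1$ and any $C_1>0$. If $q\ge cn$, then

$$
\delta\le\left(1152\,t\,e^{-(1-1/c)t}\right)^q. \tag{3}
$$

Choose $t=t(c,C_1)$ so large that the expression in parentheses is at most $e^{-C_1}$. Since $B^TB=q^{-1}AA^T$, inequality (1) holds with $c_1=\max\{4e^{2t},(32t)^2\}$, and even with $e^{-C_1q}$ on the right. ∎

Thus the curvature bound and the first-moment condition are unnecessary, and the rows need not be identically distributed. The constant $c_1$ does not depend on their laws. For example, the theorem covers the suitably scaled uniform distribution on a ball and the suitably scaled density $e^{-|x|}$. Neither satisfies Lv's curvature condition.

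The contribution is the short proof, whose ingredients are classical. Comparison of a log-concave function with an exponential by counting crossings goes back at least to Karlin, Proschan and Barlow [6]. The radii of spherically symmetric log-concave vectors were studied by Bobkov [2] and Klartag [7], and known radial estimates could also be used to weaken the hypotheses within Lv's argument. The net argument is standard; see [8, 11]. Applying a log-concave small-ball bound to each fixed combination of rows is also the scheme of [5].

The observation here is that spherical symmetry passes to these combinations too. A single one-dimensional comparison then supplies both tails, with exponents strong enough for every $c>1$.

## 2. Proof of the theorem

We quote one textbook fact. Section 3 shows how to obtain Lv's theorem even without it.

**Prékopa's theorem** [10]. *If $F(y,w)$ is a log-concave probability density, then so is its marginal $y\mapsto\int F(y,w)\,dw$.*

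### Step 1. The length of one vector

**Lemma.** *If $Y\in\mathbb R^q$ is admissible and $t\ge1$, then*

$$
\mathbb P\left\{|Y|/\sqrt q\notin[e^{-t},16t]\right\}\le(6e^{-t})^q.
$$

*Proof.* Put $R=|Y|/\sqrt q$, so that $\mathbb ER^2=1$. An even log-concave function is largest at the origin. Hence, in polar coordinates, $R$ has density

$$
\kappa r^{q-1}h(r),\qquad r>0,
$$

where $\kappa>0$, the function $h$ is log-concave, and $h\le h(0)=1$. Define $b>0$ by $\kappa=(bq)^q/(q-1)!$. Since $h\le1$ and $q!\ge(q/e)^q$,

$$
\mathbb P\{R\le s\}\le\frac{(bqs)^q}{q!}\le(ebs)^q\qquad(s>0). \tag{4}
$$

Let $T$ have the Gamma density $\kappa r^{q-1}e^{-bqr}$. The function $\log h(r)+bqr$ is concave and vanishes at $0$, so the set where it is nonnegative is an interval containing $0$. Therefore $\mathbb P\{R\le s\}-\mathbb P\{T\le s\}$ is first nondecreasing and then nonincreasing in $s$. It vanishes at $0$ and at infinity, so it is nonnegative. That is,

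$$
\mathbb P\{R>s\}\le\mathbb P\{T>s\}\qquad(s>0). \tag{5}
$$

These two inequalities also bound $b$. By (5),

$$
1=\mathbb ER^2\le\mathbb ET^2=\frac{q(q+1)}{(bq)^2}\le\frac2{b^2},
$$

so $b\le\sqrt2$. By Markov's inequality and (4), $\frac34\le\mathbb P\{R\le2\}\le(2eb)^q$, so $b\ge\frac3{8e}>\frac18$.

Since $e\sqrt2<4$, inequality (4) gives $\mathbb P\{R<e^{-t}\}\le(4e^{-t})^q$. By (5) and Markov's inequality,

$$
\mathbb P\{R>16t\}\le e^{-8bqt}\,\mathbb Ee^{bqT/2}=2^qe^{-8bqt}\le(2e^{-t})^q.
$$

Adding the two bounds proves the lemma. ∎

### Step 2. A unit combination of the rows is admissible

Fix a unit vector $v\in\mathbb R^n$ and put $Y=A^Tv$. Regarded as a vector in $\mathbb R^{np}$, the matrix $Z$ has a log-concave density, namely the product of the densities of its rows. The coordinates of $Y$ are $q$ orthonormal linear functionals of $Z$. So $Y$ has a log-concave density by Prékopa's theorem.

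This density is spherically symmetric. Indeed, applying one orthogonal map $O$ to the $q$ selected coordinates of every row preserves the density of $Z$ and sends $Y$ to $OY$. Finally, the rows are independent and centered, so $\mathbb E|Y|^2=\sum_i v_i^2q=q$.

Thus $Y$ is admissible, and the lemma gives

$$
\mathbb P\left\{|Bv|\notin[e^{-t},16t]\right\}\le(6e^{-t})^q. \tag{6}
$$

### Step 3. One net for both bounds

Put $\varepsilon=e^{-t}/(64t)$, and let $\mathcal N$ be a maximal $\varepsilon$-separated subset of the unit sphere of $\mathbb R^n$. The open balls of radius $\varepsilon/2$ about its points are disjoint and lie in the ball of radius $3/2$. Hence

$$
\#\mathcal N\le(3/\varepsilon)^n=(192\,te^t)^n.
$$

By (6) and the union bound, outside an event of probability at most $\delta$ we have $e^{-t}\le|Bv|\le16t$ for all $v\in\mathcal N$.

Suppose these inequalities hold. By maximality, every unit vector $u$ is within $\varepsilon$ of some $v\in\mathcal N$. Thus $\|B\|\le16t+\varepsilon\|B\|$, which gives $\|B\|\le32t$. It follows that

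$$
|Bu|\ge|Bv|-\varepsilon\|B\|\ge e^{-t}-32t\varepsilon=\tfrac12e^{-t}.
$$

This is (2), and the proof is complete. ∎

## 3. Two remarks

Neither remark is needed for the proof above.

**Prékopa's theorem can be avoided.** If $Z$ is standard Gaussian, Step 2 is immediate, because $A^Tv$ is again standard Gaussian. So Section 2 proves the Gaussian case from first principles. The general case of (1) then follows from our lemma and the row-rescaling idea of [9], applied to whole rows so that no marginals arise.

Let $z_1,\dots,z_n$ be the rows of $Z$. Take standard Gaussian vectors $g_i\in\mathbb R^p$ and copies $\rho_i$ of $|z_i|$, all independent, and put $d_i=\rho_i/|g_i|$. By spherical symmetry, the vectors $d_ig_i$ have the same joint law as the $z_i$. We may therefore write $B=B_0D$, where $B_0$ is the Gaussian version of $B$ and $D=\operatorname{diag}(d_1,\dots,d_n)$.

Let $t\ge2$ and $K=16te^t$. Apply the lemma in dimension $p$ to each $\rho_i$ and each $|g_i|$. All the $d_i$ then lie in $[1/K,K]$, except with probability at most $2n(6e^{-t})^p$. This is at most $\delta$, since $6e^{-t}<1$ and $p\ge q$. Hence, with probability at least $1-2\delta$,

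$$
\frac{e^{-t}}{2K}\le|Bu|\le32tK\qquad\text{for all unit vectors }u.
$$

By (3), a sufficiently large $t$ again gives (1) for any $c>1$ and $C_1>0$. This version uses only calculus, Markov's inequality and the union bound.

**The range $c>1$ is optimal.** Suppose $q=n$ and $A$ is standard Gaussian. The least singular value of $A$ is at most the distance from its first row to the span of the others. That distance has the law of $|\gamma|$, where $\gamma\sim N(0,1)$. Hence $\lambda_{\min}(n^{-1}AA^T)\to0$ in probability, and (1) fails.
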